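\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\head}[1]{\centerline{\LARGE\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open problem}

\begin{document}

\head{Generic open billiards have}
\head{no universal decay rate}
\vskip .25cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Escape from a Hamiltonian system with mixed phase space has been conjectured to follow a universal power law, and Dettmann asked whether this is so for generic open billiards. We show that it is not, in the sense of Baire category. For a generic smooth convex table and any finite collection of sufficiently small holes, wherever they are placed, the probability of escaping after time $t$ exceeds every negative power of $t$ along a sequence of times. The return time to the holes consequently has no moment of order greater than one.
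\end{abstract}

\section{Introduction}
A particle moves at unit speed in a planar table ${\cal D}$, reflecting specularly, until it arrives at a hole $H\subset\partial{\cal D}$ and is removed. Here a \emph{table} is a compact convex domain whose boundary is $C^\infty$ with positive curvature. With the $C^\infty$ topology the tables form a separable Baire space. The particle starts in the equilibrium measure, and $P(t)$ is the probability that it survives to time $t$, measured either continuously or in collisions. Elliptic islands may trap a positive measure $P(\infty)$ for ever, so the quantity that decays is $P(t)-P(\infty)$.

Numerical work going back to Chirikov and Shepelyansky~\cite{CS}, together with the Markov tree model~\cite{MO}, suggests that stickiness near the islands makes this decay algebraic. Cristadoro and Ketzmerick~\cite{CK} conjectured that the exponent is universal, and further evidence is given in~\cite{AFM}.%
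\footnote{The proposed value is about $1.57$ for the tail of the return time. This corresponds to $2.57$ for its density and $0.57$ for $P(t)-P(\infty)$; see Sec.~\ref{s:appl}.}
Open problem 10 of Dettmann's review~\cite{D} asks whether generic open billiards have such a universal rate. Power laws are known for special systems, including the circle~\cite{BD}, the stadium~\cite{DG} and intermittent maps~\cite{Su}, but we know of no theorem for generic tables. We prove the following.

\begin{theorem}\label{t:main}
Both statements hold for the collision map and for the flow.

(a) There is a residual set of tables ${\cal D}$ with this property. For every $m\ge1$ there is $h_m({\cal D})>0$ such that, whenever $H$ is a union of $m$ arcs with lengths in $(0,h_m)$,
\begin{equation}\label{e:main}
\limsup_{t\to\infty}\,t^{\alpha}\,(P(t)-P(\infty))=\infty\qquad\mbox{for every }\alpha>0 .
\end{equation}

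(b) Given $m$ and $\alpha>0$, there is a dense set of tables for which every hole made of $m$ sufficiently short arcs satisfies $P(t)-P(\infty)\ge c\,t^{-\alpha}$ for all $t\ge1$, with $c=c({\cal D},H)>0$.
\end{theorem}

The slow escape comes from very degenerate periodic orbits, which we obtain from homoclinic tangencies. Persistent tangencies are due to Newhouse~\cite{N}, and in the conservative case to Duarte~\cite{Du}. Gonchenko, Turaev and Shilnikov~\cite{GTS} showed how to raise the order of a tangency and produce degenerate orbits from it. Renormalisation to H\'enon-like maps containing an arbitrary function is used by Berger and Turaev~\cite{BT}. We borrow all of these ideas. The closest work on billiards is that of Callis~\cite{C}, who proved that tables with a periodic orbit tangent to the identity to any given order are dense; see also~\cite{E} for the density of positive metric entropy.

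Those results do not concern escape, and two further things are needed. A degenerate orbit may be enclosed by invariant curves, in which case its neighbourhood contributes only to $P(\infty)$. We must therefore connect it to every hole, however small. Also, a generic statement requires orbits of all orders to avoid one fixed hole, for a dense subset of one fixed open set of tables. Both must be achieved by varying a single function of one variable, the boundary.

Sec.~\ref{s:closed} develops the perturbation theory of closed billiards, and Sec.~\ref{s:maps} estimates escape from a degenerate point of a general map. These are combined in Sec.~\ref{s:open} to prove the theorem. Sec.~\ref{s:appl} applies it to recurrence statistics, and Sec.~\ref{s:disc} lists some questions that remain.

\section{Closed billiards}\label{s:closed}
\paragraph{Notation}
We identify a table with its support function $w$, so that $w+w''>0$. The boundary point whose outward normal has angle $\psi$ is said to have \emph{label} $\psi$. Phase points are oriented lines $(\varphi,p)$, with normal angle $\varphi$ and signed distance $p$ from the origin. A reflection at label $\psi$, at angle $\theta$ to the tangent, is
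\begin{equation}\label{e:map}
F:(\psi-\theta,\;w\cos\theta-w'\sin\theta)\mapsto(\psi+\theta,\;w\cos\theta+w'\sin\theta),
\end{equation}
with $w,w'$ evaluated at $\psi$. This map preserves the area $d\varphi\,dp$, denoted $|\cdot|$, which is the equilibrium measure up to normalisation. We write $\psi(z)$ for the label at which the line $z$ is next reflected. Convergence is in $C^\infty$ unless stated otherwise.

A \emph{window} is a closed arc of labels. Changing $w$ in a window $I$ changes $F$ only where $\psi(z)\in I$. An arc of lines is \emph{regular} at $z$ if $d\psi\ne0$ along it there. By the twist property, if it is not regular at $z$ then its image is regular at $Fz$. Two arcs have \emph{contact of order $n$} if their $n$-jets agree at a point.

\paragraph{Mirrors}
All our perturbations of invariant manifolds use the classical construction of a mirror from two wavefronts.

\begin{lemma}\label{l:mirror}
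Let the arc $\alpha$ be regular at $z$, with $\psi(z)$ interior to a window $I$. Let $w_j\to w$ and $\alpha_j\to\alpha$.

(a) If $\beta_j\to F\alpha$, there are tables $\tilde w_j\to w$, equal to $w_j$ outside $I$, which reflect the part of $\alpha_j$ in a fixed neighbourhood of $z$ into $\beta_j$. They depend continuously on the data.

(b) If only the $n$-jet of $\beta_j$ at some point converges to that of $F\alpha$ at $Fz$, the same holds with the conclusion that the image of $\alpha_j$ has contact of order $n$ with $\beta_j$ at that point.

(c) If $\beta$ has contact of order $n\ge2$ with $F\alpha$ at $Fz$, an arbitrarily $C^n$-small change of $w$ in $I$ makes the table reflect a subarc of $\alpha$ about $z$ into $\beta$.
\end{lemma}

\begin{proof}
By regularity the lines of $\alpha$ foliate a neighbourhood of the reflection point in the plane. Their unit directions therefore form the gradient of a function $S_\alpha$. The same is true of $F\alpha$ and of all nearby arcs. By the reflection law, a level curve of $S_\alpha-S_\beta$ reflects $\alpha$ into $\beta$. For $\beta=F\alpha$ this function has nonzero gradient, and the boundary is one of its level curves.

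In (a), the level curve of $S_{\alpha_j}-S_{\beta_j}$ through the reflection point thus converges to the boundary on a fixed arc. We join it to the boundary of $w_j$ with a fixed cutoff. For (b), replace $\beta_j$ by arcs with the same $n$-jets which converge to $F\alpha$. In (c), the level curve differs from the boundary by $O(s^{n+2})$ at distance $s$ from the reflection point, and we use a cutoff of arbitrarily small width.
\end{proof}

\paragraph{Saddles}
A \emph{saddle} is a hyperbolic fixed point $O$ of some $T_0=F^q$, with positive multipliers. On a small square about $O$ there are smooth area-preserving coordinates in which
\[
T_0(x,y)=(\lambda(xy)\,x,\;y/\lambda(xy)),\qquad 0<\lambda<1;
\]
see~\cite{St,BLW}. Changes of the table away from the reflection points of $O$ do not affect this form. Writing $\eta=\lambda(0)^k$, we have
\begin{equation}\label{e:pass}
T_0^k(x,\eta Y)=(\eta x\,e_k,\;Y/e_k),\qquad e_k=\left(\frac{\lambda(\eta xY)}{\lambda(0)}\right)^k=1+O(k\eta),
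\end{equation}
and the estimate holds with all derivatives in $(x,Y)$.

The following notion will connect orbits to arbitrary holes. A continuum (compact connected set) $\Gamma$ lying in a disc of phase space \emph{sweeps} if, for some $j\ge0$, the lift of $\psi\circ F^j$ to that disc varies by more than $2\pi$ on $\Gamma$. Every boundary point is then hit by some orbit from $\Gamma$. A saddle \emph{sweeps} if an arc of its unstable manifold does. Both properties persist under small changes of the table.

\begin{lemma}\label{l:sweep}
Let $O$ sweep. For all tables close to $w$ and equal to it near the reflection points of $O$, every continuum in the square on which $y$ takes both signs sweeps.
\end{lemma}

\begin{proof}
There are points $(0,y_1)$, $(0,y_2)$ in the square at which a lift of some $\psi\circ F^j$ differs by more than $2\pi$. This remains true for nearby points and tables. For large $k$, the continuous function $y\lambda(xy)^{-k}$ takes both values $y_1,y_2$ on the continuum. At the corresponding two points, $k$ iterates of $T_0$ stay in the square and end arbitrarily close to $(0,y_1)$ and $(0,y_2)$. These iterates shift the two lifted labels by the same multiple of $2\pi$.
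\end{proof}

\paragraph{Renormalisation}
A \emph{flat loop with window $I$} is an orbit $\gamma$ homoclinic to a saddle $O$, such that
\begin{itemize}
\item $W^u(O)$ and $W^s(O)$ share an arc through a point of $\gamma$;
\item $O$ never reflects in $I$, while $\gamma$ reflects there exactly once, at an interior label where the shared arc is regular.
\end{itemize}
The loop is \emph{in} an open set $V$ if its closure is. For a smooth function $g$ put
\[
\Phi_g(u,v)=(v,\;g(v)-u).
\]

\begin{proposition}\label{p:ren}
Let $O$ have a flat loop in $V$ with window $I$. Fix $g$ and a closed square $C$ in the $(u,v)$ plane. For small $\delta>0$ and large $k$ there are a table $w_{\delta,k}$ equal to $w$ outside $I$, a chart $C$ in phase space, and an iterate $R$ of the billiard map, with these properties.

(i) For fixed $\delta$, $w_{\delta,k}\to w$ as $k\to\infty$.

(ii) $R$ preserves $du\,dv$, and $R\to\Phi_g$ on $C$ as $k\to\infty$ and then $\delta\to0$.

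(iii) The orbit from $z\in C$ to $Rz$ lies in $V$ and reflects exactly once in $I$. After an affine rescaling the label of this reflection is a function $\ell(z)$, and $\ell\to v$ in the same limit.

(iv) Suppose $O$ sweeps, and fix a small $\delta$ and $\epsilon>0$. Let $\Gamma\subset C$ be a continuum and $z\in\Gamma$, with $|\ell-\ell(z)|>\epsilon$ somewhere on $\Gamma$. Then for large $k$ a further change in the window $|\ell-\ell(z)|\le\epsilon$ makes $\Gamma$ sweep. This change tends to zero as $k\to\infty$, uniformly in $\Gamma$ and $z$.

If $g$ depends continuously on a parameter in a compact set, then so does $w_{\delta,k}$, and the limits are uniform.
\end{proposition}

\begin{proof}
Choose points $(0,y^-)$ and $(x^+,0)$ of $\gamma$ in the square about $O$, with signs arranged so that $y^->0$. Let $T_1$ be the iterate of $F$ taking the first to the second. Flatness means that $T_1(0,Y)=(X(Y),0)$ for $Y$ near $y^-$. Define $G$ near $x^+$ by
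\[
G(X(Y))=y^-+\frac{x^+}{X'(Y)}+\delta\,g\!\left(\frac{Y-y^-}{\delta}\right).
\]
By Lemma~\ref{l:mirror}(a) there are tables $w_{\delta,k}\to w$ for which $T_1$ maps the $y$ axis near $y^-$ into the graph $y=\eta G(x)$. For these tables
\[
T_1(\xi,Y)=(X_k,\;\eta G(X_k)+\xi Z_k),
\]
where $X_k,Z_k$ are functions of $(\xi,Y)$ that converge as $k\to\infty$. On $\xi=0$ their limits are $X(Y)$ and, since the Jacobian is one, $-1/X'(Y)$.

Let $R=T_1T_0^k$. By Eq.~(\ref{e:pass}), in the coordinates $(x,Y)$ with $y=\eta Y$ it converges to
\[
(x,Y)\mapsto\left(X(Y),\;G(X(Y))-\frac{x}{X'(Y)}\right).
\]
Now put $x=x^++\delta X'(y^-)u$ and $Y=y^-+\delta v$. The limit map becomes
\[
(u,v)\mapsto\left(\frac{X(y^-+\delta v)-x^+}{\delta X'(y^-)},\;g(v)-\frac{X'(y^-)}{X'(y^-+\delta v)}\,u\right),
\]
which tends to $\Phi_g$. The chart is affine in $(x,y)$, so (ii) follows. The orbits concerned follow $\gamma$. As $k\to\infty$ their label in $I$ tends to that of the orbit of $(0,Y)$, which has nonzero derivative in $Y$ by regularity. This gives (iii).

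For (iv), all of $R\Gamma$ has $y>0$ and $y=O(\eta)$. Write the boundary near the point of $I$ hit by the orbit of $z$ as a graph over its tangent. Add $M\eta\chi$, where $\chi(0)=0$, $\chi'(0)=1$, and $\chi$ is supported in the given window, whose size is bounded below independently of $k$. The outgoing line is rotated about its reflection point through an angle asymptotic to $2M\eta$. By regularity this motion is transverse to the reflected arc, which is carried to $y=0$. For a suitable constant $M$ the image of $z$ therefore has $y<0$. A point of $\Gamma$ outside the window still has an image with $y>0$, and Lemma~\ref{l:sweep} applies.
\end{proof}

One function $g$ can encode several successive maps. A \emph{shear} is a map $(u+b(v),v)$ or $(u,v+a(u))$, and its \emph{argument} is $v$ or $u$ respectively.

\begin{lemma}\label{l:shear}
On a bounded set, any finite composition of shears is conjugate by a translation to an iterate of some $\Phi_g$. The steps of this iterate use disjoint ranges of $v$. Each shear is performed at one step, where $v$ is its argument up to sign and an additive constant.
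\end{lemma}

\begin{proof}
The two kinds of shear have the forms $\Phi_0^3\Phi_g$ and $\Phi_0^2\Phi_g\Phi_0$. Given $\Phi_{g_1},\ldots,\Phi_{g_r}$, take widely separated numbers $c_i$, indexed cyclically, and set $g(c_i+v)=c_{i-1}+c_{i+1}+g_i(v)$ on the bounded range of $v$ needed. Then
\[
\Phi_g\big((c_{i-1},c_i)+z\big)=(c_i,c_{i+1})+\Phi_{g_i}(z).\qedhere
\]
\end{proof}

\section{Open dynamical systems}\label{s:maps}
We leave billiards briefly to describe the sticky point. Fix an odd $n\ge5$, put $\omega=2\pi/n$ and $d=n-1$, and consider
\begin{equation}\label{e:ga}
g_a(v)=2v\cos\omega+\sum_{j=0}^{(n-3)/2}a_jv^{2j+1}+v^{n-1},
\end{equation}
with $a$ in a small closed ball about zero.

\begin{lemma}\label{l:nf}
Let $R_a$ be a continuous family of area-preserving maps, uniformly close enough to $\Phi_{g_a}$ near the origin. For some $a$, the map $R=R_a$ has a fixed point and a smooth complex coordinate $\zeta$ centred there, in which $R(\zeta)=e^{i\omega}\zeta+O(|\zeta|^d)$ and
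\begin{equation}\label{e:f}
f(\zeta):=R^n(\zeta)=\zeta+\bar\zeta^{\,d}+O(|\zeta|^{d+1}).
\end{equation}
As the family tends to $\Phi_{g_a}$, we have $a\to0$ and the coordinate converges.
\end{lemma}

\begin{proof}
The elliptic fixed point persists, and its rotation angle $\omega'$ has no resonance of order below $n$. The Birkhoff normal form is thus
\[
\zeta\mapsto\zeta\exp i\Big(\omega'+\sum_{j=1}^{(n-3)/2}\tau_j|\zeta|^{2j}\Big)+O(|\zeta|^{n-1}),
\]
with real coefficients depending continuously on the map.

The map $\Phi_{g_0}$ is linear up to degree $n-2$, and in a diagonalising coordinate $v$ is a multiple of ${\rm Re}\,\zeta$. The term $a_jv^{2j+1}$ contributes a nonzero multiple of $a_j\zeta|\zeta|^{2j}$ and no other resonant monomial. Hence, for the family $\Phi_{g_a}$, the map $a\mapsto(\omega'-\omega,\tau_1,\tau_2,\ldots)$ vanishes at $a=0$ and has an invertible diagonal derivative there. By degree theory, the corresponding map for $R_a$ has a zero near $a=0$.

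At this zero, the only resonant monomial of the even degree $n-1$ is $\bar\zeta^{\,n-1}$. Removing the others gives $R(\zeta)=e^{i\omega}(\zeta+c\,\bar\zeta^{\,d})+O(|\zeta|^{d+1})$. For $\Phi_{g_0}$ the term $v^{n-1}$ makes $c\ne0$, so the same is true of $R$. The map $\zeta+c\,\bar\zeta^{\,d}$ commutes with rotation by $\omega$, so $R^n$ has coefficient $nc$. A complex rescaling makes this equal to one.
\end{proof}

\begin{lemma}\label{l:stick}
Let $f$ be a smooth map of the form (\ref{e:f}), and put $\beta=1+3/(d-1)$. For small $\rho>0$ there is a continuum $\Gamma$ joining $0$ to the circle $|\zeta|=\rho$, whose preimages $f^{-j}\Gamma$ lie in $|\zeta|\le\rho$ and shrink to $0$. The choice of $\rho$ and the rate of shrinking are uniform over bounded families of such maps. Moreover, for every $\epsilon'>0$ there is $c>0$ such that, for $\zeta\in\Gamma$ and $t\ge1$,
\begin{equation}\label{e:shadow}
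|\zeta'-\zeta|\le c\,t^{-\beta}\quad\Longrightarrow\quad|f^{-j}\zeta'-f^{-j}\zeta|\le\epsilon'\quad(0\le j\le t).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so small that
\[
A:=\frac{(1+\epsilon)^d\,d}{(1-\epsilon)(d-1)}\le\frac{d+1}{d-1}.
\]
In polar coordinates $\zeta=re^{i\vartheta}$ the map is
\[
r'=r+r^d\cos((d+1)\vartheta)+O(r^{d+1}),\qquad
\vartheta'=\vartheta-r^{d-1}\sin((d+1)\vartheta)+O(r^d).
\]
Take a thin sector $|\vartheta|\le\vartheta_0$, and then a small $\rho$. Orbits can leave the sector only through $r=\rho$, and within it $r^{1-d}$ decreases by at least $(1-\epsilon)(d-1)$ at each step.

Start with the segment $[0,\rho]$. Repeatedly apply $f$, each time keeping the arc from $0$ to its first point of radius $\rho$. Let $\Gamma$ be a Hausdorff limit of a subsequence of these arcs. It is a continuum, and the whole past of each of its points lies in the sector. Therefore
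\[
|f^{-j}\zeta|\le b_j:=\big(\rho^{1-d}+(1-\epsilon)(d-1)j\big)^{-1/(d-1)}\qquad(\zeta\in\Gamma).
\]

For $|\zeta|\le2\rho$ we have $\|Df^{-1}(\zeta)\|\le1+(1+\epsilon)d\,|\zeta|^{d-1}$. Let $D_j=|f^{-j}\zeta'-f^{-j}\zeta|$. As long as $D_j\le\epsilon b_j$, it follows that $D_{j+1}\le(1+A/j)D_j$ for $j\ge1$, and so $D_j\le{\rm const}\cdot j^AD_0$. If $D_0\le ct^{-\beta}$ and $j\le t$, this is at most ${\rm const}\cdot c\,t^{-1/(d-1)}$. For small $c$ it is below both $\epsilon b_j$ and $\epsilon'$, which closes the induction.
\end{proof}

\section{Open billiards}\label{s:open}
Throughout this section $m$ is fixed. We construct $m+1$ sticky regions with disjoint sets of labels, so that $m$ short arcs must miss one of them.

\paragraph{Caustics}
We begin near the boundary, where the motion is nearly integrable~\cite{L}. A related approximation by tables with rational caustics is given in~\cite{KZ}.

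\begin{lemma}\label{l:circle}
For every $M$ there is a dense set of tables having a smooth invariant circle, a graph over the labels, of some rotation number $1/q$, on which the periodic orbits are all hyperbolic and number at least $M$.
\end{lemma}

\begin{proof}
We apply the string construction with the given table $w$ as caustic. For $\varphi=\psi-\theta$ and $\varphi'=\psi+\theta$ let
\begin{align*}
L(\varphi,\varphi')&=(w(\varphi)+w(\varphi'))\tan\theta-\int_\varphi^{\varphi'}w\\
&=\int_{-\theta}^{\theta}(w+w'')(\psi+\sigma)\left(\frac{\cos\sigma}{\cos\theta}-1\right)d\sigma .
\end{align*}
The quotient $L/\theta^3$ is smooth, and equals $\frac23(w+w'')>0$ at $\theta=0$. So $L=\epsilon^3$ determines $\theta$ smoothly in terms of $\psi$ and small $\epsilon$. It defines circle diffeomorphisms $f_\epsilon:\varphi\mapsto\varphi'$, with $f_0={\rm id}$ and $\partial_\epsilon f_\epsilon>0$. Put
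\[
W(\psi)=\frac{w(\varphi)+w(\varphi')}{2\cos\theta}.
\]
Differentiating $L=2W\sin\theta-\int_\varphi^{\varphi'}w=\epsilon^3$ gives $W'=(w(\varphi')-w(\varphi))/(2\sin\theta)$. By Eq.~(\ref{e:map}), the table $W$ has the invariant circle $p=w(\varphi)$, with dynamics $f_\epsilon$. It depends continuously on $(w,\epsilon)$ and equals $w$ at $\epsilon=0$.

Fix a large $N$. Straighten the vector field $\partial_\epsilon f_\epsilon|_{\epsilon=0}$ and average successive orders in $\epsilon$. This gives a coordinate on the circle, smooth in $\epsilon$, in which $f_\epsilon$ is a rotation by $\nu(\epsilon)$ up to $O(\epsilon^N)$, with $\nu(0)=0$ and $\nu'(0)>0$. Take $q$ large and odd, and choose $\epsilon$ with $\nu(\epsilon)=2\pi/q$. In this coordinate take $M+1$ equally spaced points $\varphi^i_0$ spanning an interval of length $\pi/q$, and let $\varphi^i_j$ be their translates by $2\pi j/q$. All these points are separated by at least $c/q$, and
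\[
L(\varphi^i_j,\varphi^i_{j+1})=\epsilon^3+O(q^{-N}).
\]

At each $\varphi^i_j$ add to $w$ an even bump of width $c/(2q)$, central value $a^i_j$ and integral zero. This changes $L(\varphi^i_j,\varphi^i_{j+1})$ by exactly $(a^i_j+a^i_{j+1})\tan\theta$, where $\theta$ is of order $1/q$. As $q$ is odd, these cyclic linear equations can be solved for any prescribed changes. We can thus arrange that
\[
L(\varphi^i_j,\varphi^i_{j+1})=\epsilon^3+(-1)^iq^{-N}\quad\mbox{for all }i,j,
\]
with $a^i_j=O(q^{2-N})$. The change of $w$ is $O(q^{2+r-N})$ in $C^r$.

For the new caustic and any $\epsilon'$ with $|\epsilon'^3-\epsilon^3|<q^{-N}$, monotonicity in the parameter shows that $f_{\epsilon'}^q-{\rm id}-2\pi$ alternates in sign at the points $\varphi^i_0$. It therefore has $M$ zeros within half a step, and these lie on different orbits. Since $\partial_\epsilon f_\epsilon^q>0$, Sard's theorem lets us choose $\epsilon'$ so that all its zeros are simple. As $N\to\infty$, with $q$ large enough for each $N$, the resulting tables tend to the original one.
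\end{proof}

\begin{lemma}\label{l:loops}
There is a dense set of tables with $m+1$ sweeping saddles, each having a flat loop, such that the closures of these loops have pairwise disjoint sets of labels.
\end{lemma}

\begin{proof}
Take the circle of Lemma~\ref{l:circle} with $M=2m+2$. Its periodic points are saddles. Their labels cut the boundary into open gaps, which the circle map permutes in cycles of length $q$. Call the union of such a cycle a \emph{class}. At least $m+1$ classes have pairwise disjoint closures.

Consider a gap on which $F^q$ moves the circle from the saddle $O$ towards the saddle $O'$. This arc of the circle lies in $W^u(O)\cap W^s(O')$. We also need a connection in the opposite direction. Since the circle is an invariant graph of a twist map, adding a coboundary and a constant to the action makes it nonnegative, and zero exactly on consecutive points of the circle. The minimal periodic configurations of rotation number $1/q$ are therefore exactly the periodic orbits on the circle. By Aubry--Mather theory~\cite[Secs.~3 and 5]{B}, two neighbouring minimal periodic configurations are joined, in each direction, by a heteroclinic configuration that lies strictly between them and is strictly monotone under $F^q$. This gives an orbit $\gamma_1$ from $O'$ to $O$ whose labels are distinct and lie in the class.

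Choose also two orbits $\gamma_2,\gamma_3$ from $O$ to $O'$ on the circle, so that the three orbits have disjoint labels. This is possible because each has only countably many. Do the same in every class. Labels accumulate only at the periodic points, so each reflection of these orbits has a window meeting no other reflection. Apply Lemma~\ref{l:mirror}(a) at regular reflections to make every $\gamma_1$ and $\gamma_2$ a transverse intersection. The manifolds still coincide near each $\gamma_3$.

In the lift to the universal cover, neighbouring saddles are now transversally connected in both directions. By the inclination lemma the unstable manifold of each accumulates on all the others. Hence every saddle sweeps.

Finally, $W^s(O)$ crosses $W^u(O')$ transversally along $\gamma_1$. By Eq.~(\ref{e:pass}), its preimages contain arcs converging to the arc of $W^s(O')$ near $\gamma_3$, which is an arc of $W^u(O)$. Lemma~\ref{l:mirror}(a), applied in a window of $\gamma_3$, gives a flat loop of $O$ that follows $\gamma_3$ and then $\gamma_1$. Its labels are arbitrarily near the closure of the class. We do this in each of the $m+1$ chosen classes.
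\end{proof}

\paragraph{Persistent tangencies}
Flat loops are fragile, so we next replace them by an open condition.

\begin{proposition}\label{p:wild}
A dense open set of tables is covered by open sets ${\cal U}$ of the following kind. There are disjoint closed sets of labels $K_0,\ldots,K_m$. For each $i$ there are a relatively compact open set $V=V_i$ of phase points, and disjoint windows $I_1,I_2\subset K_i$, such that for every table in ${\cal U}$:

(i) $\psi(\overline V)\subset K_i$, and $V$ contains the orbit of a sweeping saddle $Q$, which varies continuously with the table and does not reflect in $I_1\cup I_2$.

(ii) For $j=1$ and for $j=2$, an arbitrarily small change in $I_j$ gives $Q$ a quadratic homoclinic tangency in $V$. Its orbit reflects exactly once in $I_j$, regularly and at an interior label, and never in the other window.
\end{proposition}

\begin{proof}
Start from Lemma~\ref{l:loops}. Take small neighbourhoods $V_i$ of the closures of the loops, and disjoint closed neighbourhoods $K_i$ of their labels. We treat one loop at a time. The changes made for one loop do not affect the others, and can be made small enough to preserve the open properties already obtained.

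Consider $B=S_2S_1S_0$, where
\[
S_0=(2.5u,\,0.4v),\qquad S_1=(u,\,v+a(u)),\qquad S_2=(u+b(v),\,v).
\]
With $v_1=0.45$ and $v_2=0.55$, the smooth functions $a,b$ satisfy
\[
a=\begin{cases}0&\mbox{near }[0,1],\\ 2(u-1.1)&\mbox{near }[1.1,1.4],\\ 0.6&\mbox{near }[1.5,2.5],\end{cases}
\quad
b=\begin{cases}0&\mbox{near }[0,0.4],\\ (v-v_j)^2-\frac v2-0.6&\mbox{near }|v-v_j|\le0.01,\\ -1.5&\mbox{near }[0.6,1].\end{cases}
\]
On the strips $0\le u\le0.4$ and $0.6\le u\le1$ of the unit square, $B$ is an affine horseshoe. Its invariant set is $\Sigma\times\Sigma$, where $\Sigma$ is the middle-fifth Cantor set, of thickness $2$. Let $Q$ be the fixed point $(0,0)$. The local stable leaves are vertical. The image of the local unstable leaf $[0,1]\times\{e\}$, $e\in\Sigma$, contains near $v=v_j$ the parabola
\[
u=0.5-0.2e+(v-v_j)^2 .
\]
The vertices form the Cantor set $0.5-0.2\Sigma$, also of thickness $2$. It has points on both sides of $0.4\in\Sigma$, and $\Sigma$ has points on both sides of it. Hence neither set lies in a gap of the other.

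We now use two theorems of Newhouse~\cite{N}, presented in~\cite[Ch.~4]{PT}. Two Cantor sets intersect if neither lies in a gap of the other and their thicknesses have product greater than one. Also, for a smooth horseshoe, the Cantor sets cut by the two laminations on the line of tangencies, and their thicknesses, vary continuously under smooth perturbation. Thus every map close to $B$ has, near each $v=v_j$, a quadratic tangency between a stable leaf and the image of an unstable leaf.

The map $S_0$ is a product of linear shears. By Lemma~\ref{l:shear} and Proposition~\ref{p:ren}, a small change of the table makes an iterate of $F$ as close to $B$ as we wish, with all relevant orbits in $V$. Let $I_j$ be the window corresponding to $|v-v_j|\le0.01$ in the argument of $S_2$. On the horseshoe this argument lies near $[0,0.4]\cup[0.6,1]$. The same is true in the past of the local unstable leaves and in the future of the local stable leaves. So the $j$th tangency orbit reflects once in $I_j$ and never in the other window. The reflection is regular because the parabolas are graphs over $v$.

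Next take the arc of the leaf of $Q$ that arrives at $S_2$ with argument in $[0.48,0.52]$. By Proposition~\ref{p:ren}(iv), a small change in the window corresponding to $|v-0.5|\le0.01$ makes this arc sweep. That window is used neither by the past of the arc nor by the orbits just described. Hence $Q$ sweeps, and the tangencies remain.

All of this persists in a neighbourhood ${\cal U}$ of the resulting table. Local leaves depend continuously on their base points, and those belonging to $W^u(Q)$ and $W^s(Q)$ are dense among them. Lemma~\ref{l:mirror}(b) with $n=2$, applied in $I_j$, therefore turns the tangency of leaves into a quadratic tangency of $Q$. Here we take as target an arc with the $2$-jet of the unstable tangency arc, translated slightly so as to touch the chosen leaf of $W^s(Q)$.
\end{proof}

\paragraph{Tangencies of high order}
The two windows let us recover flat loops densely in ${\cal U}$. The mechanism is that of~\cite{GTS}, with one window holding the existing tangency while the other supplies a new fold.

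\begin{lemma}\label{l:flat}
For each $i$, every table in ${\cal U}$ can be changed arbitrarily little, within $I_1\cup I_2$, so that $Q$ has a flat loop in $V_i$ with window $I_1$.
\end{lemma}

\begin{proof}
We show by induction that, for each $n\ge1$, an arbitrarily small change gives a homoclinic orbit $\gamma$ in $V_i$ with contact of order $n$, reflecting exactly once in $I_1$, regularly and at an interior label. Every $C^\infty$ neighbourhood contains a $C^n$ ball for some $n$, so Lemma~\ref{l:mirror}(c) then completes the proof. The case $n=1$ is Proposition~\ref{p:wild}(ii).

Suppose $\gamma$ has contact of order $n$. Create a quadratic tangency $\gamma'$ through $I_2$ by a very small change there. Then restore the contact of $\gamma$ by Lemma~\ref{l:mirror}(b) in $I_1$, which does not affect $\gamma'$. We may assume that the contact is not already of order $n+1$.

In the coordinates at $Q$, the orbit $\gamma$ arrives at a point $(x^+,0)$, and $\gamma'$ leaves from a point $(0,y^-)$. Through these points pass arcs of $W^u(Q)$ and $W^s(Q)$ respectively, of the forms
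\[
y=a(x)=a_0(x-x^+)^{n+1}+\cdots,\qquad x=b(y)=\kappa(y-y^-)^2+\cdots,
\]
with $a_0\kappa\ne0$. Given $\mu_k\to0$, Lemma~\ref{l:mirror}(a) in $I_2$ replaces the second arc by $x=b(y)+\mu_k$. By Eq.~(\ref{e:pass}), its preimage under $T_0^k$ is the curve
\begin{equation}\label{e:hairpin}
\eta x\,e_k=b(Y/e_k)+\mu_k,\qquad y=\eta Y .
\end{equation}
Set
\[
s=\eta^{(n+2)/(2n+1)},\qquad\sigma=\eta^{3/(2n+1)},
\]
so that $s^2=\eta\sigma$, $\eta s=\sigma^{n+1}$ and $s\ge\eta$. For a number $t_0\ne0$ to be chosen, define $Y_k$ by $Y_k/e_k(x^+,Y_k)=y^-+st_0$. Choose $\mu_k$ so that the curve passes through $(x,Y)=(x^+,Y_k)$; then $\mu_k\to0$.

Substitute $x=x^++\sigma\xi$ and $Y=Y_k+s(t-t_0)$. For bounded $(\xi,t)$, the variation of $e_k$ is $O(k\eta(\sigma+s))$, with all derivatives. This is $o(s)$, and hence also $o(\sigma)$, since $\sigma=s^2/\eta\ge s$. After division by $s^2$, Eq.~(\ref{e:hairpin}) becomes
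\[
\xi=\kappa(t^2-t_0^2)+o(1)
\]
in $C^\infty$. Near $\xi=0$ the curve is therefore the graph
\[
y=\eta Y_k+\sigma^{n+1}\big(t(\xi)-t_0+o(1)\big),\qquad t(\xi)={\rm sgn}(t_0)\sqrt{t_0^2+\xi/\kappa}.
\]
At $x^+$, its $x$-derivatives of orders $0,\ldots,n$ tend to zero. The derivative of order $n+1$ tends to $c_n\kappa^{-n-1}t_0^{-2n-1}$, where $c_n=\frac12(-\frac12)\cdots(\frac12-n)\ne0$. As the power of $t_0$ is odd, we can choose $t_0$ to make this limit equal to $a^{(n+1)}(x^+)$.

We now have arcs of $W^s(Q)$ whose $(n+1)$-jets converge to that of the arc of $W^u(Q)$. Their futures follow the end of $\gamma$ and then $\gamma'$, and so avoid $I_1$. Pull them back to the reflection of $\gamma$ in $I_1$ and apply Lemma~\ref{l:mirror}(b) there. This gives contact of order $n+1$.
\end{proof}

\paragraph{Sticky orbits}
For an open arc of labels $J$ and an integer $t\ge1$, let
\[
E_t(V,J)=\{z:\;F^jz\in V\mbox{ for }0\le j\le t,\ \ \psi(F^jz)\in J\mbox{ for some }j>t\}.
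\]

\begin{proposition}\label{p:sticky}
Let a sweeping saddle have a flat loop in $V$ with window $I$, and let $n\ge5$ be odd. After an arbitrarily small change in $I$, for every open arc $J$ disjoint from $\psi(\overline V)$ there is $c>0$ with
\begin{equation}\label{e:lower}
|E_t(V,J)|\ge c\,t^{-3/(n-2)}\qquad(t\ge1).
\end{equation}
This property survives sufficiently small changes of the table away from $\psi(\overline V)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:ren} to the family (\ref{e:ga}). Fix $\delta$ so small that Lemma~\ref{l:nf} applies for all large $k$. We obtain a return map $R$ with a fixed point $z_*$, and by Lemma~\ref{l:stick} a continuum $\Gamma$. The continua $\Gamma_j=R^{-j}\Gamma$ contain $z_*$ and shrink to it, uniformly in $k$.

We first find a window that is used by one of these continua but not by its past. Let
\[
M_j=\max\Big\{\ell(z)-\ell(z_*):z\in\bigcup_{i\ge j}\Gamma_i\Big\}.
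\]
Near $z_*$ the map $R$ is close to rotation by $2\pi/n$, and $d\ell$ is bounded away from zero. For small $\rho$, one of the first $n$ preimages of a point of $\Gamma$ at radius $\rho$ therefore shows that $M_0$ has a positive lower bound independent of $k$. On the other hand $M_j\to0$ uniformly. Hence there is $\epsilon>0$, independent of $k$, such that $M_j-M_{j+1}\ge3\epsilon$ for some $j$. The maximum $M_j$ is then attained at a point $z\in\Gamma_j$.

Apply Proposition~\ref{p:ren}(iv) to $\Gamma_j$ and $z$, noting that $\ell(z)-\ell(z_*)\ge3\epsilon$. For large $k$, an arbitrarily small change makes $\Gamma_j$ sweep. It leaves $R$ unchanged on a neighbourhood of $\bigcup_{i>j}\Gamma_i$.

Given $J$, some $z_1\in\Gamma_j$ has $\psi(F^lz_1)\in J$ for some $l\ge0$. The same holds throughout a ball of radius $2r$ about $z_1$, where we take $2r<{\rm diam}\,\Gamma_j$. Let $N_t$ be the set of points within $c\,t^{-\beta}$ of the part of $\Gamma_j$ at distance at most $r$ from $z_1$, with $c$ small. Being connected, $\Gamma_j$ meets every circle of radius at most $r$ about $z_1$. So $N_t$ contains of the order of $t^\beta$ disjoint balls of radius $c\,t^{-\beta}$, and
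\[
|N_t|\ge c'\,t^{-\beta}.
\]
By Eq.~(\ref{e:shadow}), the first $t$ preimages of $N_t$ under $R$ lie in the neighbourhood where $R$ is unchanged. The corresponding billiard orbits lie in $V$.

Write $R=F^{n_R}$. For $t<s\le2t$, every point of $R^{-s}N_{2t}$ belongs to $E_t(V,J)$. Its first visit to $J$ occurs at a time between $sn_R$ and $sn_R+l$, so no point lies in more than $l+1$ of these $t$ sets. By area preservation,
\[
|E_t(V,J)|\ge\frac{t\,|N_{2t}|}{l+1}\ge c''\,t^{1-\beta},
\]
and $\beta-1=3/(n-2)$. We have used only the dynamics in $V$ and the fact that $\Gamma_j$ sweeps, which proves the last assertion.
\end{proof}

\paragraph{Generic billiards}
We can now prove Theorem~\ref{t:main}. Take a set ${\cal U}$ from Proposition~\ref{p:wild} and a table in it. Let $h_m$ be the least distance along the boundary between different sets $K_i$. A hole $H$ made of $m$ arcs shorter than $h_m$ misses some $K_i$. It also contains an open arc $J$ with rational end labels. Every point of $E_t(V_i,J)$ survives $t$ collisions and later escapes. For the map this gives
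\begin{equation}\label{e:Pmap}
P(t)-P(\infty)\ge\frac{|E_t(V_i,J)|}{2|\partial{\cal D}|}.
\end{equation}
The chords in $\overline V_i$ have length at least some $\tau_0>0$. The equilibrium measure of the flow is $d\varphi\,dp$ times length along the chord, divided by $2\pi|{\cal D}|$. For the flow we thus have
\begin{equation}\label{e:Pflow}
P(\tau_0t)-P(\infty)\ge\frac{\tau_0\,|E_t(V_i,J)|}{2\pi|{\cal D}|}.
\end{equation}
Here $|\partial{\cal D}|$ and $|{\cal D}|$ are the perimeter and area of the table.

For (b), choose $n$ with $3/(n-2)\le\alpha$. Apply Lemma~\ref{l:flat} and Proposition~\ref{p:sticky} for $i=0,\ldots,m$ in turn. The changes for index $i$ lie in $K_i$, so when small enough they preserve the estimates already obtained. Eqs.~(\ref{e:lower})--(\ref{e:Pflow}) give the result on a dense subset of each ${\cal U}$.

For (a), take an index $i$, a rational arc $J$ disjoint from $K_i$, and an integer $N\ge1$. Define
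\[
{\cal O}(i,J,N)=\{w\in{\cal U}:\;|E_t(V_i,J)|>t^{-1/N}\mbox{ for some }t\ge N\}.
\]
A line in $E_t(V_i,J)$ remains in it for all nearby tables, since only finitely many open conditions are involved. By Fatou's lemma $|E_t(V_i,J)|$ is lower semicontinuous in $w$, so ${\cal O}(i,J,N)$ is open. It is dense in ${\cal U}$ by Lemma~\ref{l:flat} and Proposition~\ref{p:sticky} with $3/(n-2)<1/N$.

The intersection of these countably many sets is residual in ${\cal U}$. On it, Eqs.~(\ref{e:Pmap}) and (\ref{e:Pflow}) imply Eq.~(\ref{e:main}) for all the holes considered. By separability, countably many sets ${\cal U}$ cover a dense open set of tables. We obtain a residual set for each $m$, and intersect over $m$.\hfill$\Box$

\section{Physical applications}\label{s:appl}
\paragraph{Poincar\'e recurrences}
Numerical studies usually measure recurrence rather than survival. Inject a particle at $H$ according to the equilibrium measure, and let $\tau_H$ be the number of collisions until it returns. Put $h=|H|/|\partial{\cal D}|$. Invariance of the measure gives $P(t)-P(t+1)=h\,{\rm Prob}(\tau_H>t)$, and so
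\begin{equation}\label{e:kac}
P(t)-P(\infty)=h\sum_{s\ge t}{\rm Prob}(\tau_H>s).
\end{equation}
At $t=0$ this is Kac's formula, which shows that the mean return time is finite. For generic tables no higher moment is.

\begin{corollary}
For the tables and holes of Theorem~\ref{t:main}(a), and every $\alpha>0$,
\[
\limsup_{t\to\infty}\,t^{1+\alpha}\,{\rm Prob}(\tau_H>t)=\infty,\qquad\langle\tau_H^{1+\alpha}\rangle=\infty .
\]
\end{corollary}

\begin{proof}
If either were finite, then ${\rm Prob}(\tau_H>t)=O(t^{-1-\alpha})$. Eq.~(\ref{e:kac}) would give $P(t)-P(\infty)=O(t^{-\alpha})$, contradicting Eq.~(\ref{e:main}).
\end{proof}

In particular, the recurrence tail of such a table is not bounded by any multiple of $t^{-1.57}$, or of any other power with exponent greater than one.

\section{Discussion}\label{s:disc}
Theorem~\ref{t:main} answers the question of~\cite{D} in the negative when ``generic'' has its topological meaning. If $\ln(P(t)-P(\infty))/\ln t$ has a limit for a generic table with small holes, that limit is zero. The theorem does not conflict with the numerical evidence of~\cite{CK,AFM}. The sticky regions constructed here are extremely small, and they need not be visible at accessible times or in an average over tables. A residual set can also meet a family of tables in a set of measure zero.

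\begin{problem}
Typical parameters: Is there a universal exponent for Lebesgue almost every member of a typical finite-parameter family of tables?
\end{problem}

We used the smallness of the holes only to ensure that they miss one of the sets $K_i$. A large hole may miss none of them, and yet leave an island intact.

\begin{problem}
Large holes: For a generic table and hole, does Eq.~(\ref{e:main}) hold whenever some elliptic periodic orbit avoids the hole?
\end{problem}

Finally, our perturbations are supported in windows, so they say nothing about the analytic topology. Each controls only a finite jet at the sticky orbit, which is why the conclusion concerns powers of $t$.

\begin{problem}
Slower rates: Does the theorem hold for generic analytic tables? Can $t^\alpha$ in Eq.~(\ref{e:main}) be replaced by $\ln t$, or by any prescribed function tending to infinity?
\end{problem}

\end{document}
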